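# Derived Hom complexes of finite flat dimension are perfect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ and $N$ be complexes with bounded, finitely generated homology over a commutative noetherian local ring. We prove that if $\mathbf R\mathrm{Hom}(M,N)$ has finite flat dimension, then it is perfect, with a sharp bound for the vanishing of $\mathrm{Ext}(M,N)$. No further hypothesis on $M$ or $N$ is needed. We classify the complexes $M$ for which $\mathbf R\mathrm{Hom}(M,M)$ has finite flat dimension: after completion and a finite étale extension, they are the tensor products of a semidualizing complex with a perfect complex. This gives a structure theorem for pairs that contains the two-out-of-three theorems of Christensen and Soto Levins.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring of depth $d$. We write $\mathsf D^b(R)$ for the derived category of complexes with bounded, degreewise finitely generated homology. Complexes are graded homologically, and $\inf$ and $\sup$ refer to homology. We abbreviate
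$$[M,N]=\mathbf R\mathrm{Hom}_R(M,N),\qquad M^*=[M,R],\qquad M\otimes N=M\otimes^{\mathbf L}_RN .$$
Tensor products with a subscript are underived unless marked otherwise.

Homological dimensions of unbounded complexes are those of Avramov and Foxby [AF]. Finite projective dimension implies finite flat dimension, but neither implies boundedness: the complex $\bigoplus_{i\le0}\Sigma^iR$ has projective dimension $0$.

### Previous results

Let $M,N\in\mathsf D^b(R)$ be nonzero. Foxby [F, Thm. 4.1(b)] proved that $\operatorname{pd}[M,N]=\operatorname{id}M-\operatorname{depth}N$ when $\operatorname{id}N<\infty$. Christensen and Soto Levins [CS, 3.2, 3.4, 3.6] proved that in each of the following rows any two conditions imply the third, and that the Hom or tensor complex is then bounded:

- $\operatorname{pd}M<\infty$, $\quad\operatorname{pd}N<\infty$, $\quad\operatorname{pd}[M,N]<\infty$;
- $\operatorname{id}M<\infty$, $\quad\operatorname{id}N<\infty$, $\quad\operatorname{pd}[M,N]<\infty$;
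- $\operatorname{id}M<\infty$, $\quad\operatorname{pd}N<\infty$, $\quad\operatorname{id}(M\otimes N)<\infty$.

Martins, Mendoza-Rubio and Nason [MMN, Thm. 1.1] assume that $[M,N]$ is perfect. They show that $M$ and $N$ are perfect if $N$ has finite Gorenstein projective dimension, and that both have finite injective dimension if $M$ has finite Gorenstein injective dimension. Remarks 3.3 and 3.5 of [CS] state these two results without the boundedness assumption. Related freeness criteria for modules are in [DG].

Each of these theorems on complexes assumes that some homological dimension of $M$ or $N$ is finite. Their conclusions about $M$ and $N$ require some such assumption. Indeed, a complex $C\in\mathsf D^b(R)$ is *semidualizing* if the homothety $R\to[C,C]$ is an isomorphism, and such a complex can have infinite projective and injective dimension.

### New results

Our first theorem makes no assumption on the homological dimensions of $M$ and $N$. Write $\beta_i$ and $\mu^i$ for Betti and Bass numbers.

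**Theorem A.** *Let $M,N\in\mathsf D^b(R)$ be nonzero.*

1. *If $X=[M,N]$ has finite flat dimension, then $X$ is perfect, $\operatorname{pd}X=d-\operatorname{depth}N-\inf M$, and*
$$\operatorname{Ext}^i_R(M,N)=0\qquad\text{for all } i>d-\operatorname{depth}M-\inf N .$$
2. *In that case, for every $i$,*
$$\beta_i(M)\le\sum_j\beta_j(X)\,\beta_{i+j}(N),\qquad \mu^i(N)\le\sum_j\beta_j(X)\,\mu^{i+j}(M).$$
3. *If $M\otimes N$ has finite injective dimension, then it has bounded homology, $\operatorname{id}(M\otimes N)=d-\inf M-\inf N$, and*
$$\operatorname{depth}(M\otimes N)\ge\operatorname{depth}M+\operatorname{depth}N-d .$$

The formulas for $\operatorname{pd}$ and $\operatorname{id}$ are classical once boundedness is known; the new content is the boundedness and the inequalities. The sums in (2) are finite. So (2) is a quantitative form of the implications $\operatorname{pd}N<\infty\Rightarrow\operatorname{pd}M<\infty$ and $\operatorname{id}M<\infty\Rightarrow\operatorname{id}N<\infty$ proved in [CS].

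To describe $M$ and $N$ themselves, call $S$ an *admissible extension* if it is a finite étale local $\widehat R$-algebra, and put $M_S=S\otimes_RM$.

**Theorem B.** *Let $0\neq M\in\mathsf D^b(R)$. Then $[M,M]$ has finite flat dimension if and only if*
$$M_S\simeq C\otimes^{\mathbf L}_SP$$
*for some admissible extension $S$, semidualizing $S$-complex $C$, and perfect $S$-complex $P$. If the Brauer group of $k$ is trivial, one can take $S=\widehat R$.*

Call a pair $(M,N)$ *standard* if there are an admissible extension $S$, a single semidualizing $S$-complex $C$, and perfect $S$-complexes $P,P'$ with
$$M_S\simeq C\otimes^{\mathbf L}_SP,\qquad N_S\simeq C\otimes^{\mathbf L}_SP' .$$
Put $T(Y)=H(k\otimes Y)$.

**Theorem C.** *Let $M,N\in\mathsf D^b(R)$ be nonzero with $\operatorname{fd}[M,N]<\infty$. The following are equivalent.*

1. *The pair $(M,N)$ is standard.*
2. $\operatorname{fd}[M,M]<\infty$.
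3. $\operatorname{fd}[N,N]<\infty$.
4. $\operatorname{fd}[N,M]<\infty$.
5. *The thick subcategories generated by $M$ and by $N$ have a nonzero object in common.*
6. *The composition map $T[M,N]\otimes_kT[N,M]\otimes_kT[M,N]\to T[M,N]$ is nonzero.*

*When these conditions hold, $\operatorname{Ext}^i_R(M,N)\neq0$ for $i=d-\operatorname{depth}M-\inf N$, so the bound in Theorem A is attained.*

If $M$ or $N$ has finite projective or injective dimension, then (2) or (3) holds. The Hom theorems of [CS] are thus the cases where $C$ is $S$ or a dualizing complex.

For many modules the conditions of Theorem C hold automatically. We use the convention $\operatorname{depth}0=\infty$.

**Theorem D.** *Let $M,N$ be nonzero finitely generated $R$-modules such that*
$$\operatorname{depth}M_{\mathfrak p}+\operatorname{depth}N_{\mathfrak p}\ge\operatorname{depth}R_{\mathfrak p}+2$$
*for every prime $\mathfrak p$ with $R_{\mathfrak p}$ not Gorenstein. Then $\operatorname{fd}[M,N]<\infty$ if and only if $(M,N)$ is standard.*

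*In particular, suppose that $R$ is Cohen–Macaulay and Gorenstein in codimension one, and that $M,N$ are maximal Cohen–Macaulay. Then $\operatorname{fd}[M,N]<\infty$ if and only if $M_S\cong C^a$ and $N_S\cong C^b$ for some admissible extension $S$ and semidualizing $S$-module $C$.*

We do not know whether every pair with $\operatorname{fd}[M,N]<\infty$ is standard.

Our main tool is the pairing $\operatorname{Ext}_R(k,R)\otimes_k\operatorname{Tor}^R(k,Y)\to\operatorname{Ext}_R(k,Y)$, familiar from stable cohomology and from work of Lescot; see [AV, IMT]. We use its compatibility with evaluation and composition. Section 5 uses the usual obstruction argument for lifting modules, as in [ADS]. The splitting in Theorem B is in the spirit of Toën's theorem that derived Azumaya algebras are étale locally trivial [T]. We do not use that theorem, since our complexes need not have full support.

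## 2. Preliminaries and products

For any complex $Y$ put
$$T(Y)=H(k\otimes Y),\qquad E(Y)=H([k,Y]),\qquad \Omega=E(R).$$
Thus $\beta_i(Y)=\dim T_i(Y)$ and $\mu^i(Y)=\dim E_{-i}(Y)$. Elements of graded spaces are taken to be homogeneous, and $\operatorname{Hom}_k$ denotes graded Hom.

We use the following standard facts; see [CFH].

- For $0\ne M\in\mathsf D^b(R)$, the spaces $T(M)$ and $E(M)$ are nonzero and degreewise finite-dimensional. The lowest degree of $T(M)$ is $\inf M$, and the highest degree of $E(M)$ is $-\operatorname{depth}M$.
- A complete local ring has a normalized dualizing complex $D$. The functor $(-)^\dagger=[-,D]$ is a duality on $\mathsf D^b(R)$, with $[M,N]\simeq[N^\dagger,M^\dagger]$ and $\beta_i(M^\dagger)=\mu^i(M)$. It interchanges $\inf$ with $\operatorname{depth}$, and $\operatorname{pd}$ with $\operatorname{id}$.
- If $S$ is an admissible extension with residue field $k'$ and $M,N\in\mathsf D^b(R)$, then $[M,N]_S\simeq[M_S,N_S]$. Moreover $T(Y_S)=k'\otimes_kT(Y)$, compatibly with composition.
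- (Hopkins–Neeman [N].) If $P,P'$ are perfect and $\operatorname{Supp}P\subseteq\operatorname{Supp}P'$, then $P\in\operatorname{thick}(P')$.

Let $K$ be the Koszul complex on a set of generators of $\mathfrak m$. It lies in $\operatorname{thick}(k)$, and $K^*$ is a shift of $K$.

**Lemma 2.1.** *Let $Y$ have degreewise finitely generated homology.*

1. *If $H_i(Y)\ne0$, then $H_i(K\otimes Y)\neq0$.*
2. *If $T(Y)=0$ or $E(Y)=0$, then $Y\simeq0$.*
3. *If $T(Y)$ is finite-dimensional, then $Y$ is perfect.*

*Proof.* For $r\in\mathfrak m$, the module $H_i(Y)/rH_i(Y)$ embeds in $H_i(K(r)\otimes Y)$. Nakayama's lemma and induction give (1). Part (2) follows because $K\otimes Y$ lies in both $\operatorname{thick}(k\otimes Y)$ and $\operatorname{thick}([k,Y])$. In (3), the complex $K\otimes Y$ has bounded homology, so $Y\in\mathsf D^b(R)$ by (1). Its minimal free resolution has total rank $\dim T(Y)<\infty$. ∎

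In particular, perfectness of $[M,N]$ can be tested over any admissible extension.

### Products

For each complex $Y$ choose a semi-projective resolution $P_Y$ and a semi-injective resolution $I_Y$. Then $T(Y)=H(k\otimes_RP_Y)$ and $E(Y)=H(\operatorname{soc}I_Y)$.

A morphism $X\otimes Y\to Z$ in $\mathsf D(R)$ is represented by chain maps
$$P_X\otimes_RP_Y\to P_Z,\qquad I_X\otimes_RP_Y\to I_Z,\qquad P_X\otimes_RI_Y\to I_Z,$$
each unique up to homotopy. Since $(\operatorname{soc}I_X)\otimes_RP_Y=(\operatorname{soc}I_X)\otimes_k(k\otimes_RP_Y)$, these induce products
$$T(X)\otimes_kT(Y)\to T(Z),\qquad E(X)\otimes_kT(Y)\to E(Z),\qquad T(X)\otimes_kE(Y)\to E(Z).$$
We write all of them as juxtaposition. The isomorphism $R\otimes Y\simeq Y$ gives in particular a product $\Omega\otimes_kT(Y)\to E(Y)$. The products on $T$ that come from composition and evaluation are associative.

**Lemma 2.2.**

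(a) *For any morphism $X\otimes Y\to Z$ and any $\sigma\in\Omega$, $x\in T(X)$, $y\in T(Y)$,*
$$(\sigma x)y=\sigma(xy)=(-1)^{|\sigma||x|}\,x(\sigma y).$$

(b) *For any complexes $Y,Z$, evaluation induces an isomorphism*
$$E([Y,Z])\cong\operatorname{Hom}_k(T(Y),E(Z)).$$

(c) *If $\operatorname{fd}X<\infty$, then the product $\Omega\otimes_kT(X)\to E(X)$ is bijective.*

*Proof.* (a) The three expressions are induced by three chain maps $I_R\otimes_RP_X\otimes_RP_Y\to I_Z$. These pass through $I_X\otimes_RP_Y$, through $I_R\otimes_RP_Z$, and, after interchanging the first two factors, through $P_X\otimes_RI_Y$. All three represent the given morphism, so they are homotopic because $I_Z$ is semi-injective. On $(\operatorname{soc}I_R)\otimes_RP_X\otimes_RP_Y$, the maps and the homotopies take values in $\operatorname{soc}I_Z$. This proves (a).

(b) The complex $\operatorname{Hom}_R(P_Y,I_Z)$ is semi-injective, and its socle is $\operatorname{Hom}_k(k\otimes_RP_Y,\operatorname{soc}I_Z)$. Take homology.

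(c) Represent $X$ by a semi-flat complex $G$ with $G_i=0$ for $i\gg0$, and take $I_R$ in nonpositive degrees. Then $I_R\otimes_RG$ is a complex of injective modules that vanishes in high degrees. It is therefore semi-injective, and it represents $X$. By flatness its socle is
$$(\operatorname{soc}I_R)\otimes_RG=(\operatorname{soc}I_R)\otimes_k(k\otimes_RG).$$
Now apply the Künneth formula over $k$. ∎

## 3. Automatic boundedness

### Proof of Theorem A

Suppose that $X=[M,N]$ has finite flat dimension. By Lemma 2.2 there is an isomorphism
$$\Psi\colon\Omega\otimes_kT(X)\xrightarrow{\ \cong\ }\operatorname{Hom}_k(T(M),E(N)) \tag{3.1}$$
satisfying
$$\Psi(\sigma\otimes x)(m)=\sigma(xm)=\pm\,x(\sigma m). \tag{3.2}$$

(1) The right side of (3.1) is degreewise finite-dimensional, and its highest degree is $-\operatorname{depth}N-\inf M$. The highest degree of $\Omega$ is $-d$. Hence $T(X)$ is degreewise finite-dimensional, with highest degree $d-\operatorname{depth}N-\inf M$.

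We now bound $T(X)$ from below. Fix $0\ne\sigma\in\Omega_{-d}$, and let $0\neq x\in T_j(X)$. Since $\Psi$ is injective, there is an $m\in T_i(M)$, for some $i$, with $\Psi(\sigma\otimes x)(m)\ne0$. By (3.2), both
$$xm\in T_{i+j}(N)\qquad\text{and}\qquad\sigma m\in E_{i-d}(M)$$
are nonzero. Therefore $i+j\ge\inf N$ and $i-d\le-\operatorname{depth}M$, and so
$$j\ge\inf N+\operatorname{depth}M-d .$$

Thus $T(X)$ is finite-dimensional, and $X$ is perfect by Lemma 2.1. The highest and lowest degrees of $T(X)$ are $\operatorname{pd}X$ and $\inf X$. This gives the formula for $\operatorname{pd}X$ and the vanishing of Ext.

(2) Since $\Psi$ is surjective and $E(N)\ne0$, formula (3.2) shows:
$$\text{for every }0\neq m\in T(M)\text{ there is an }x\in T(X)\text{ with }xm\ne0. \tag{3.3}$$
So $T_i(M)$ embeds in $\bigoplus_j\operatorname{Hom}_k(T_j(X),T_{i+j}(N))$, which gives the first inequality.

Since $\Psi$ is surjective and $T(M)\neq0$, the elements $x(\sigma m)$ span $E(N)$. So $T(X)\otimes_kE(M)\to E(N)$ is surjective, which gives the second inequality.

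(3) Put $Y=M\otimes N$ and $Y'=K\otimes Y$, and let $(-)^\vee$ denote Matlis duality. The complex $Y'$ has finite injective dimension. Its homology has finite length in each degree, so $Y'\simeq Y'^{\vee\vee}$. For every module $W$ we obtain
$$(W\otimes Y'^\vee)^\vee\simeq[W,Y'].$$
Hence $H_i(W\otimes Y'^\vee)=0$ for all modules $W$ and all $i>\operatorname{id}Y'$. By the Tor criterion for flat dimension [AF, §2], the complex $Y'^\vee$ has finite flat dimension.

Now $Y'^\vee\simeq[M,(K\otimes N)^\vee]$, and $(K\otimes N)^\vee$ is a nonzero object of $\mathsf D^b(R)$. By (1), $Y'^\vee$ is perfect. So $Y'$ has bounded homology, and so does $Y$ by Lemma 2.1.

We may now complete $R$. Then $Y^\dagger\simeq[M,N^\dagger]$ is perfect, and (1) gives
$$\operatorname{id}Y=\operatorname{pd}Y^\dagger=d-\inf N-\inf M,\qquad \operatorname{depth}Y=\inf Y^\dagger\ge\operatorname{depth}N+\operatorname{depth}M-d .\qquad∎$$

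The explicit bound lets us drop the assumption that the ring is local.

**Corollary 3.1.** *Let $R$ be any commutative noetherian ring and $M,N\in\mathsf D^b(R)$. If $[M,N]_{\mathfrak p}$ has finite flat dimension for every prime $\mathfrak p$, then $[M,N]$ is perfect.*

*Proof.* By [AIL, Thm. 1.1], the numbers $\operatorname{depth}R_{\mathfrak p}-\operatorname{depth}M_{\mathfrak p}$ are bounded above. Also $\inf N_{\mathfrak p}\ge\inf N$. So Theorem A shows that $[M,N]$ lies in $\mathsf D^b(R)$ and is perfect at every prime. Such a complex is perfect [AIL, Thm. 4.1]. ∎

### Gorenstein dimensions

We return to local rings. A complex $G\in\mathsf D^b(R)$ has finite Gorenstein projective dimension exactly when it is *derived reflexive*, meaning that $G^*\in\mathsf D^b(R)$ and $G\to G^{**}$ is an isomorphism. Over a complete ring, $G$ has finite Gorenstein injective dimension exactly when $G^\dagger$ is derived reflexive. See [CS, 1.1 and 2.1].

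**Proposition 3.2.** *Let $M,N\in\mathsf D^b(R)$ be nonzero with $\operatorname{fd}[M,N]<\infty$.*

1. *If $M$ or $N$ is derived reflexive, then both are perfect. In particular, both are perfect if $R$ is Gorenstein.*
2. *If $M_{\widehat R}$ or $N_{\widehat R}$ has finite Gorenstein injective dimension over $\widehat R$, then $M$ and $N$ have finite injective dimension.*

The case of $N$ in (1) and the case of $M$ in (2) are those of [MMN] and [CS, 3.3, 3.5]. The argument indicated in [CS, 3.3] applies a lemma about bounded complexes to $N^*\otimes M$, which is not known beforehand to be bounded. We therefore prove all four cases.

*Proof.* We first show that if $G$ is derived reflexive, $E(Z)\ne0$, and $\operatorname{fd}[G,Z]<\infty$, then $G$ is perfect. Here $Z$ may be unbounded.

Let $0\ne g\in T_i(G)$. By Lemma 2.2(b) and (c), there are $\sigma\in\Omega$ and $x\in T([G,Z])$ with $(\sigma x)g\ne0$. By Lemma 2.2(a), $\sigma g\neq0$. Since $G\simeq[G^*,R]$, Lemma 2.2(b) gives an $h\in T(G^*)$ with
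$$0\ne(\sigma g)h=\sigma(gh).$$
The space $T(R)=k$ lies in degree $0$, so $i=-|h|\le-\inf G^*$. Thus $T(G)$ is finite-dimensional and $G$ is perfect.

If $M$ is derived reflexive, it follows that $M$ is perfect. Then $T([M,N])=T(M^*)\otimes_kT(N)$, which is finite-dimensional by Theorem A. So $N$ is perfect.

If $N$ is derived reflexive, use $[M,N]\simeq[N^*,M^*]$, and note that $E(M^*)\neq0$ by Lemma 2.2(b). We conclude that $N^*$, and hence $N$, is perfect. Then $M$ is perfect by Theorem A(2).

For (2), complete $R$ and apply (1) to $[N^\dagger,M^\dagger]$. ∎

**Remark 3.3.** Let $R$ be complete and $\operatorname{id}(M\otimes N)<\infty$. By Theorem A(3), the complex $[M,N^\dagger]$ is perfect. So Proposition 3.2 and Theorem C apply to the pair $(M,N^\dagger)$. For example, if $M$ has finite Gorenstein injective dimension or $N$ is derived reflexive, then $\operatorname{id}M<\infty$ and $N$ is perfect. This strengthens [CS, 3.6].

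## 4. Composition modulo the maximal ideal

In this section $M,N\in\mathsf D^b(R)$ are nonzero and $[M,N]$ is perfect. Put
$$F=T([M,N]),\qquad F'=T([N,M]),\qquad B=T([M,M]).$$
Composition makes $B$ a graded $k$-algebra. The space $F$ is nonzero and finite-dimensional, while $F'$ and $B$ are not assumed to be finite-dimensional. A product of subspaces means the span of the products.

**Lemma 4.1.** *For every $x'\in F'$, the subspace $Fx'F$ is either $0$ or $F$.*

*Proof.* Put $\mathcal H=\operatorname{Hom}_k(T(M),E(N))$. For degree reasons every homogeneous element of $\mathcal H$ has finite rank, so $\mathcal H$ is spanned by homogeneous maps of rank one.

Let $W=\Psi(\Omega\otimes_kFx'F)$, with $\Psi$ as in (3.1). For $x,y\in F$, Lemma 2.2(a) gives
$$\Psi(\sigma\otimes xx'y)=\Psi(\sigma\otimes x)\circ(x'y)=\pm\,(xx')\circ\Psi(\sigma\otimes y).$$
Here $x'y$ acts on $T(M)$ and $xx'$ acts on $E(N)$.

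Since $\Psi$ is surjective, the first equality shows that $W$ is spanned by the maps $h\circ(x'y)$ with $h\in\mathcal H$ and $y\in F$. So $W$ is stable under composition on the left with all homogeneous $k$-linear endomorphisms of $E(N)$. The second expression shows in the same way that $W$ is stable under composition on the right with all homogeneous endomorphisms of $T(M)$.

If $W\ne0$, it therefore contains every homogeneous map of rank one, and $W=\mathcal H$. Since $\Psi$ is injective, $Fx'F=F$. ∎

We use the graded Wedderburn theorem. A nonzero finite-dimensional $\mathbb Z$-graded algebra with no proper nonzero graded ideal is isomorphic to $\operatorname{End}_\Delta(V)$, where $V$ is a graded vector space over a graded division algebra $\Delta$. Here $\Delta$ lies in degree $0$, because its homogeneous elements of nonzero degree are nilpotent.

**Lemma 4.2.** *If $[M,M]$ is perfect, then $B\cong\operatorname{End}_\Delta(V)$, where $\Delta$ is a central division algebra over $k$ in degree $0$ and $V$ is a finite-dimensional graded $\Delta$-space.*

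*Proof.* Take $N=M$ in Lemma 4.1. For $0\neq b\in B$ we get $BbB=B$. So $B\cong\operatorname{End}_\Delta(V)$, and it remains to find the center of $\Delta$.

Let $z\in B_0$ be central. It acts by $z_T$ on $T(M)$ and by $z_E$ on $E(M)$. From $\Psi(\sigma\otimes zb)=\Psi(\sigma\otimes bz)$ and surjectivity of $\Psi$, we obtain $z_E\circ h=h\circ z_T$ for all $h\in\mathcal H$. Applying this to all maps of rank one shows that $z_T$ is multiplication by a scalar $\lambda\in k$. Then $\Psi(\sigma\otimes(z-\lambda))=0$ for all $\sigma$, so $z=\lambda$. ∎

**Lemma 4.3.** *If $FF'F\ne0$, then there is a nonzero idempotent $e\in B_0$ such that $eB$ is finite-dimensional and $eBe$ lies in degree $0$.*

*Proof.* By Lemma 4.1 there is an $x'\in F'$ with $Fx'F=F$. Then $J=x'F$ is a finite-dimensional graded right ideal of $B$ with $J^2=J\neq0$.

A finite-dimensional algebra spanned by nilpotent elements is nilpotent, by a theorem of Wedderburn. So $J$ contains a homogeneous element that is not nilpotent, necessarily of degree $0$. Some polynomial in this element without constant term is a nonzero idempotent. Choose a nonzero idempotent $e\in J_0$ with $\dim eBe$ minimal. Since $eB\subseteq J$, the space $eB$ is finite-dimensional, and $\Gamma:=eBe$ equals $eJe$.

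Let $0\ne a\in\Gamma$. The space $x'\,F(ax')F=JaJ$ contains $eae=a$, so $F(ax')F\ne0$. Lemma 4.1, applied to $ax'\in F'$, gives $F(ax')F=F$. Hence $JaJ=J$, and multiplying by $e$ on both sides gives $\Gamma a\Gamma=\Gamma$.

Thus $\Gamma\cong\operatorname{End}_\Delta(V)$ with $\Delta$ in degree $0$. All idempotents of $\Gamma_0$ lie in $J_0$, so the minimality of $e$ forces $\dim_\Delta V=1$. ∎

## 5. Lifting

In this section $R$ is complete and $0\ne M\in\mathsf D^b(R)$. Choose a quasi-isomorphism of DG $R$-algebras
$$A\to\operatorname{Hom}_R(P_M,P_M)$$
with $A$ semi-projective as an $R$-complex, for instance a semi-free DG algebra resolution. Put $\bar A=A/\mathfrak mA$. Then $H(\bar A)$ is the algebra $B=T([M,M])$. We write $\mathsf D(A)$ for the derived category of right DG $A$-modules. A semi-free DG $A$-module is semi-projective over $R$.

**Lemma 5.1.** *Let $e\in B_0$ be an idempotent with $eB$ finite-dimensional and $(eBe)_{-2}=0$. There is a semi-free right DG $A$-module $Q$ such that:*

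- *$Q$ is perfect as an $R$-complex;*
- *$Q/\mathfrak mQ$ is a direct summand of $\bar A$ in $\mathsf D(\bar A)$, with homology $eB$.*

*Proof.* Idempotents split in $\mathsf D(\bar A)$. Let $\bar Q$ be a semi-free model of the summand of $\bar A$ defined by $e$. Then
$$H(\bar Q)=eB,\qquad H(\operatorname{Hom}_{\bar A}(\bar Q,\bar Q))=eBe .$$

Let $Q_n$ be the free graded $A/\mathfrak m^nA$-module on a homogeneous $\bar A$-basis of $\bar Q$, so that $Q_1=\bar Q$. We construct compatible differentials on the $Q_n$.

Given the differential on $Q_n$, lift its values on the basis and extend by the Leibniz rule. This gives a map $\partial$ of degree $-1$ on $Q_{n+1}$. The map $\partial^2$ is $A$-linear, commutes with $\partial$, and takes values in
$$\mathfrak m^nQ_{n+1}=(\mathfrak m^n/\mathfrak m^{n+1})\otimes_k\bar Q .$$
So $\partial^2$ is a cycle of degree $-2$ in $(\mathfrak m^n/\mathfrak m^{n+1})\otimes_k\operatorname{Hom}_{\bar A}(\bar Q,\bar Q)$. By hypothesis it is a boundary. That is, $\partial^2=\partial h+h\partial$ for an $A$-linear map $h\colon Q_{n+1}\to\mathfrak m^nQ_{n+1}$ of degree $-1$. Since $h^2=0$, we have $(\partial-h)^2=0$. Give $Q_{n+1}$ the differential $\partial-h$.

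Let $Q'=\varprojlim Q_n$, with the limit taken degreewise. This is a DG $A$-module whose components are completions of free $R$-modules, and $Q'/\mathfrak m^nQ'=Q_n$.

Choose a homogeneous $k$-basis of $\bar Q$ of the form $\{v_i\}\cup\{w_j\}\cup\{\partial w_j\}$, where the finitely many cycles $v_i$ represent a basis of $H(\bar Q)$. Lift the $v_i$ and $w_j$ to elements $\tilde v_i,\tilde w_j\in Q'$. The elements $\tilde v_i,\tilde w_j,\partial\tilde w_j$ give a basis of each free $R/\mathfrak m^n$-module $Q_n$. Hence the completed span of the $\tilde w_j$ and $\partial\tilde w_j$ is a contractible subcomplex of $Q'$. It is a direct summand in each degree, and the quotient is free of finite total rank. So $Q'$ is homotopy equivalent over $R$ to a bounded complex of finite free modules.

Finally, let $Q\to Q'$ be a semi-free resolution over $A$. Both complexes are K-projective over $R$, so this map is an $R$-linear homotopy equivalence. Hence $Q/\mathfrak mQ\to\bar Q$ is a quasi-isomorphism. ∎

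**Proposition 5.2.** *Suppose that $[M,M]$ is perfect and $B\cong\operatorname{End}_k(V)$ for a graded vector space $V$. Then $M\simeq C\otimes P$ with $C$ semidualizing and $P$ perfect.*

*Proof.* Apply Lemma 5.1 to an idempotent $e\in B_0$ of rank one. Then $\dim T(Q)=\dim eB=\dim V$.

*Step 1: a factorization of $M$.* Regard $\operatorname{Hom}_R(Q,Q)$ as a right DG $A$-module through its target. Consider the $A$-linear chain map $A\to\operatorname{Hom}_R(Q,Q)$ that sends $1$ to the identity. On $T(-)$ it induces right multiplication $B\to\operatorname{End}_k(eB)$, with Koszul signs, and this map is bijective. Both complexes are perfect over $R$, so the chain map is a quasi-isomorphism by Lemma 2.1.

Let $P$ be the dual of a finite free complex homotopy equivalent to $Q$. Then $A\simeq P\otimes_RQ$ in $\mathsf D(A)$. Applying $-\otimes^{\mathbf L}_AP_M$ gives
$$M\simeq P\otimes C_0,\qquad C_0=Q\otimes_AP_M .$$
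Let $C$ be the derived $\mathfrak m$-adic completion of $C_0$. Since $P$ is perfect and $M$ is derived complete, $M\simeq P\otimes C$.

*Step 2: $C$ lies in $\mathsf D^b(R)$.* By Hopkins–Neeman, $K\in\operatorname{thick}(P)$. Hence $K\otimes C\in\operatorname{thick}(M)\subseteq\mathsf D^b(R)$. By induction on the number of Koszul variables, it suffices to prove the following: if $Y$ is derived complete, $r\in\mathfrak m$, and $K(r)\otimes Y\in\mathsf D^b(R)$, then $Y\in\mathsf D^b(R)$.

We use three facts from [St, Tag 091N]. The homology modules of a derived complete complex are derived complete. Cokernels of maps of derived complete modules are derived complete. A derived complete module $W$ with $W=\mathfrak mW$ is zero.

The embedding $H_i(Y)/rH_i(Y)\subseteq H_i(K(r)\otimes Y)$ shows that $n_i=\dim_k H_i(Y)/\mathfrak mH_i(Y)$ is finite, and zero for almost all $i$. Choose a map $R^{n_i}\to H_i(Y)$ that is surjective modulo $\mathfrak m$. By the three facts its cokernel is zero. So $Y\in\mathsf D^b(R)$.

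*Step 3: $C$ is semidualizing.* We have $[M,M]\simeq P^*\otimes P\otimes[C,C]$ and $\dim B=(\dim T(P))^2$. Hence $T([C,C])$ is one-dimensional. The class of the identity in it is nonzero, since it acts as the identity on $T(C)\neq0$. So the homothety $R\to[C,C]$ is bijective on $T(-)$, and it is an isomorphism by Lemma 2.1. ∎

**Proposition 5.3.** *If $B$ has a nonzero idempotent as in Lemma 5.1, then there is a nonzero $L\in\operatorname{thick}(M)$ with $[M,L]$ perfect.*

*Proof.* Let $Q$ be given by Lemma 5.1. For $W\in\mathsf D(R)$ consider the functor
$$\Theta_W(Y)=\operatorname{Hom}_A(Q,W\otimes^{\mathbf L}_RY)$$
on $\mathsf D(A)$. The complexes $W$ for which $\Theta_W$ preserves coproducts form a thick subcategory of $\mathsf D(R)$.

This subcategory contains $k$. Indeed, for semi-free $Y$ we have $\Theta_k(Y)\simeq\operatorname{Hom}_{\bar A}(Q/\mathfrak mQ,Y/\mathfrak mY)$, and $Q/\mathfrak mQ$ is compact in $\mathsf D(\bar A)$. So the subcategory also contains $K^*$.

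Since $\Theta_{K^*}\cong\operatorname{Hom}_A(K\otimes_RQ,-)$, the module $K\otimes_RQ$ is compact in $\mathsf D(A)$. It therefore lies in $\operatorname{thick}(A)$ [Ke, 5.3]. Hence
$$L=(K\otimes_RQ)\otimes^{\mathbf L}_AP_M$$
lies in $\operatorname{thick}(M)$.

The unit $Y\to\operatorname{Hom}_R(P_M,Y\otimes^{\mathbf L}_AP_M)$ is an isomorphism for $Y=A$, and so for all $Y\in\operatorname{thick}(A)$. Thus $[M,L]\simeq K\otimes Q$, which is a nonzero perfect $R$-complex. ∎

## 6. Proofs of Theorems B and C

### Proof of Theorem B

If $M_S\simeq C\otimes^{\mathbf L}_SP$, then $[M,M]_S\simeq\mathbf R\mathrm{Hom}_S(P,P)$ is perfect. So $[M,M]$ is perfect.

Conversely, suppose that $\operatorname{fd}[M,M]<\infty$. By Theorem A and Lemma 4.2, the complex $[M,M]$ is perfect and $B\cong\operatorname{End}_\Delta(V)$ with $\Delta$ central over $k$. Choose a finite separable extension $k'/k$ that splits $\Delta$. If the Brauer group of $k$ is trivial, take $k'=k$. Let $S$ be the finite étale local $\widehat R$-algebra with residue field $k'$. It is complete, and
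$$T([M_S,M_S])\cong k'\otimes_kB$$
is the endomorphism algebra of a graded $k'$-vector space. Apply Proposition 5.2 over $S$. ∎

**Remark 6.1.** The completion cannot be omitted. Let $R$ have no dualizing complex, and let $M$ be the Matlis dual of $K$. Then $[M,M]\simeq[K,K]$ is perfect and $\operatorname{id}M<\infty$. If $M\simeq C\otimes P$ over $R$, with $C$ semidualizing and $P$ perfect, then $E(M)\cong E(C)\otimes_kT(P)$. This forces $\operatorname{id}C<\infty$, so $C$ would be dualizing.

### Proof of Theorem C

By Theorem A, each of the four Hom complexes is perfect as soon as it has finite flat dimension.

**(1) ⇒ (2), (3), (4).** Over $S$, each of these complexes is a derived Hom between perfect complexes.

**(2) ⇒ (1).** By Theorem B we may work over an admissible extension and assume that $M\simeq C\otimes P$. Put $P'=[C,N]$. Since $[M,N]\simeq P^*\otimes P'$ is perfect, $T(P')$ is finite-dimensional. So $P'$ is perfect by Lemma 2.1.

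Let $\varepsilon\colon P'\otimes C\to N$ be evaluation. The unit $P'\to[C,P'\otimes C]$ is an isomorphism, because $P'$ is perfect and $C$ is semidualizing. By the triangle identity, $[C,\varepsilon]$ is an isomorphism, so $[C,\operatorname{cone}\varepsilon]\simeq0$. Lemma 2.2(b) gives $E(\operatorname{cone}\varepsilon)=0$. Hence $\varepsilon$ is an isomorphism by Lemma 2.1.

**(3) ⇒ (1).** Complete $R$ and apply the previous implication to $(N^\dagger,M^\dagger)$. Since $S$ is étale over $\widehat R$, the complex $D_S$ is dualizing for $S$. Over $S$ we have $(C\otimes P)^\dagger\simeq C^\dagger\otimes P^*$, and $C^\dagger$ is semidualizing. So $(M,N)$ is standard.

Thus (1), (2) and (3) are equivalent for every pair as in the theorem. We record a consequence.

> $(*)$ If there is a nonzero $L\in\operatorname{thick}(M)$ with $[M,L]$ perfect, then $[M,M]$ is perfect.

Indeed, $[L,L]\in\operatorname{thick}([M,L])$ is perfect. So the pair $(M,L)$ satisfies (3), and hence (2).

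**(1) ⇒ (5).** The perfect $S$-complexes $K\otimes_RP$ and $K\otimes_RP'$ are both supported exactly at the closed point. By Hopkins–Neeman, $K\otimes_RM_S\in\operatorname{thick}(K\otimes_RN_S)$. Let $r$ be the rank of the free $\widehat R$-module $S$. Since $K\otimes_R\widehat R\simeq K$, restriction of scalars to $R$ turns these two complexes into $(K\otimes M)^r$ and $(K\otimes N)^r$. So $K\otimes M$ is a nonzero object of $\operatorname{thick}(M)\cap\operatorname{thick}(N)$.

**(5) ⇒ (2).** If $L\neq0$ lies in both subcategories, then $[M,L]\in\operatorname{thick}([M,N])$ is perfect. Apply $(*)$.

**(4) ⇒ (6).** Take $0\ne m\in T(M)$. Apply (3.3) successively to $(M,N)$, $(N,M)$ and $(M,N)$. This gives $x,y\in F$ and $x'\in F'$ with $yx'xm\neq0$. So $FF'F\ne0$.

**(6) ⇒ (2).** Both conditions are unchanged by completion. Apply Lemma 4.3, then Proposition 5.3, then $(*)$.

Finally, for a standard pair the perfect complexes $[M,N]_S$ and $[N,M]_S$ are dual to each other. Theorem A, applied to $(N,M)$, gives
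$$-\inf[M,N]=\operatorname{pd}[N,M]=d-\operatorname{depth}M-\inf N .\qquad∎$$

## 7. Proof of Theorem D

If $(M,N)$ is standard, then $[M,N]$ is perfect.

Conversely, suppose that $X=[M,N]$ has finite flat dimension. It is perfect by Theorem A. Put $X'=[N,M]$. We verify condition (6) of Theorem C.

Let $Z=\operatorname{Supp}M\cap\operatorname{Supp}N$, which is the support of $X$. Let $U$ be the open set of primes at which both $M$ and $N$ are perfect, and write its complement as $V(\mathfrak a)$. If $\mathfrak p\in Z\setminus U$, then $R_{\mathfrak p}$ is not Gorenstein by Proposition 3.2. So the depth hypothesis applies at every such prime.

*Step 1: $U$ meets $Z$.* Let $\mathfrak p$ be minimal in $Z$. Then $X_{\mathfrak p}$ has homology of finite length, so $\sup X_{\mathfrak p}=-\operatorname{depth}X_{\mathfrak p}$. By Lemma 2.2(b), $\operatorname{depth}X_{\mathfrak p}=\operatorname{depth}N_{\mathfrak p}$. Theorem A now gives
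$$\operatorname{depth}M_{\mathfrak p}-\operatorname{depth}R_{\mathfrak p}\le\inf X_{\mathfrak p}\le\sup X_{\mathfrak p}=-\operatorname{depth}N_{\mathfrak p}.$$
This is incompatible with the inequality in the depth hypothesis, so $\mathfrak p\in U$.

*Step 2: sections of $Y=X\otimes X'$ over $U$ extend.* We have $Y\simeq[X^*\otimes N,M]$. For $\mathfrak p\in Z\setminus U$, Lemma 2.2(b) and Theorem A give
$$\operatorname{depth}Y_{\mathfrak p}=\operatorname{depth}M_{\mathfrak p}-\operatorname{pd}X_{\mathfrak p}=\operatorname{depth}M_{\mathfrak p}+\operatorname{depth}N_{\mathfrak p}-\operatorname{depth}R_{\mathfrak p}\ge2 .$$
For $\mathfrak p\notin Z$ we have $Y_{\mathfrak p}\simeq0$. So, in the minimal injective resolution of $Y$, the injective hulls of the modules $R/\mathfrak p$ with $\mathfrak p\supseteq\mathfrak a$ occur only in cohomological degrees at least $2$. Hence $H^0_{\mathfrak a}(Y)=H^1_{\mathfrak a}(Y)=0$, and the restriction map $H^0(Y)\to\mathbb H^0(U,\widetilde Y)$ is bijective.

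*Step 3: an involution.* Over $U$ both modules are perfect, so
$$X|_U\simeq(N\otimes M^*)|_U,\qquad X'|_U\simeq(M\otimes N^*)|_U .$$
The product of the coevaluation maps of $M$ and $N$ gives a section of $X\otimes X'$ over $U$. By Step 2 it extends to a morphism $c\colon R\to X\otimes X'$. Define $s$ to be the composite
$$X\otimes X\xrightarrow{\,c\otimes1\otimes 1\,}X\otimes X'\otimes X\otimes X\xrightarrow{\ \cong\ }X\otimes(X\otimes X'\otimes X)\xrightarrow{\,1\otimes\text{composition}\,}X\otimes X,$$
where the middle map interchanges the second and third factors.

At a prime $\mathfrak p\in U$, the triangle identities for evaluation and coevaluation identify $s_{\mathfrak p}$ with the symmetry of $(N\otimes M^*\otimes N\otimes M^*)_{\mathfrak p}$ that interchanges the two copies of $N$. Thus $s_{\mathfrak p}^2=1$.

Suppose that condition (6) fails. Then $T(s)=0$, so $1-s^2$ is an automorphism of $X\otimes X$ by Lemma 2.1. At a prime $\mathfrak p\in U\cap Z$, this automorphism localizes to zero although $(X\otimes X)_{\mathfrak p}\not\simeq0$. This is a contradiction. So (6) holds, and $(M,N)$ is standard.

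*The Cohen–Macaulay case.* Suppose that $R$ is Cohen–Macaulay and Gorenstein in codimension one, and that $M,N$ are maximal Cohen–Macaulay. At a non-Gorenstein prime, both modules have depth at least $\operatorname{depth}R_{\mathfrak p}\ge2$. So the depth hypothesis holds.

If $\operatorname{fd}[M,N]<\infty$, the pair is therefore standard, say with data $S,C,P,P'$. By Theorem A, the spaces $T([M,M])$ and $T([M,N])$ lie in degree $0$. It follows that $T(P)$ and $T(P')$ lie in one and the same degree. After shifting $C$, we may assume that $P=S^a$ and $P'=S^b$. Then $C$ is a module, $M_S\cong C^a$, and $N_S\cong C^b$. The converse is immediate. ∎

## References

- **[ADS]** M. Auslander, S. Ding, Ø. Solberg, *Liftings and weak liftings of modules*, J. Algebra 156 (1993), 273–317.
- **[AF]** L. L. Avramov, H.-B. Foxby, *Homological dimensions of unbounded complexes*, J. Pure Appl. Algebra 71 (1991), 129–155.
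- **[AIL]** L. L. Avramov, S. B. Iyengar, J. Lipman, *Reflexivity and rigidity for complexes, I: Commutative rings*, Algebra Number Theory 4 (2010), 47–86.
- **[AV]** L. L. Avramov, O. Veliche, *Stable cohomology over local rings*, Adv. Math. 213 (2007), 93–139.
- **[CFH]** L. W. Christensen, H.-B. Foxby, H. Holm, *Derived Category Methods in Commutative Algebra*, Springer, 2024.
- **[CS]** L. W. Christensen, A. J. Soto Levins, *Homological dimensions of derived Hom complexes*, arXiv:2608.28856.
- **[DG]** S. Dey, D. Ghosh, *Finite homological dimension of Hom, vanishing of Ext, and applications to divisor class group*, arXiv:2310.10607.
- **[F]** H.-B. Foxby, *Isomorphisms between complexes with applications to the homological theory of modules*, Math. Scand. 40 (1977), 5–19.
- **[IMT]** S. B. Iyengar, S. Maitra, T. Tribone, *Unstable elements in cohomology and a question of Lescot*, arXiv:2507.23213.
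- **[Ke]** B. Keller, *Deriving DG categories*, Ann. Sci. École Norm. Sup. 27 (1994), 63–102.
- **[MMN]** P. Martins, V. D. Mendoza-Rubio, Z. Nason, preprint, 2026. Theorem 1.1 is cited as reported in [CS].
- **[N]** A. Neeman, *The chromatic tower for $D(R)$*, Topology 31 (1992), 519–532.
- **[St]** The Stacks Project, *More on Algebra*, section "Derived Completion".
- **[T]** B. Toën, *Derived Azumaya algebras and generators for twisted derived categories*, Invent. Math. 189 (2012), 581–652.
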